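\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}[section]
\title{Second-Order Distortion Exponent and Saturation Bandwidth of MIMO Block Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Gaussian source is sent over $L$ blocks of an $M_t\times M_r$ Rayleigh fading channel that is known only to the receiver. G\"und\"uz and Erkip showed that the distortion exponent reaches the full diversity $LM_tM_r$ when the bandwidth ratio is at least $L^2M_tM_r$. We give upper bounds that hold for all joint source-channel codes, and layered schemes that match them when the number of degrees of freedom $R=L\min\{M_t,M_r\}$ is large. First, the optimal exponent exceeds that of progressive transmission by $(1+o(1))(M_t+M_r-1)/(6r)$, where $r/L$ is the multiplexing gain of the first progressive layer. This holds when $L$ is bounded or one terminal has a single antenna, provided that $r\to\infty$ and $r\ln r=o(R)$. The range includes every fixed fraction of the bandwidth needed for full diversity. Second, we determine that bandwidth up to $o(L(M_t+M_r))$ for all antenna and block configurations. It grows as $L(M_t+M_r-1)\ln R$, and it equals $L^2M_tM_r$ only when $R\le2$.
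\end{abstract}

\section{Introduction}

A delay-limited wireless link has to deliver an analog source within a few fading blocks. When the transmitter does not know the fading, one encoder must serve channels of very different quality, and the separation theorem does not identify the best design. Multiple antennas make the problem harder, since the channel states are then no longer ordered by strength.

We study the transmission of $K$ source samples in $N$ channel uses, which span $L$ independent fading blocks. The \emph{bandwidth ratio} is $b=N/K$. Performance is measured by the \emph{distortion exponent} \cite{Laneman}, the rate at which the expected distortion decays with the signal-to-noise ratio (SNR). Let $\Delta^*(b)$ be its optimal value, and put
\[
m=\min\{M_t,M_r\},\quad n=\max\{M_t,M_r\},\quad w=m+n-1,\quad R=Lm .
\]

G\"und\"uz and Erkip \cite{GE} and Caire and Narayanan \cite{CN} bounded $\Delta^*$ by revealing the channel to the transmitter. In \cite{GE}, the exponent $\Delta^{LS}$ of layered source coding with progressive transmission (LS) is computed, and the broadcast strategy (BS) is shown to meet the informed transmitter bound when $R=1$ and when $b\ge L^2M_tM_r$. Hybrid transmission meets it for $b\le1/m$ \cite{CN}. Bhattad, Narayanan and Caire \cite{BNC} extended the latter range to $b<(n-m+1)/m$. They also showed that, for $L=1$, their pure superposition schemes cannot reach full diversity below $b=M_tM_r$, and they proposed a ``Box'' scheme that combines superposition with time slots. Later work treats encoders that may not depend on the SNR \cite{TP} and fading side information \cite{EG}. To our knowledge, the informed transmitter bound is the only published upper bound for unrestricted codes in the present model.

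This paper proves stronger upper bounds and matches them asymptotically. The main findings are as follows.
\begin{itemize}
\item Let $r/L$ be the multiplexing gain of the first LS layer. If $L$ is bounded or $m=1$, and if $r\to\infty$ with $r\ln r=o(R)$, then
\[
\Delta^*=\Delta^{LS}+(1+o(1))\frac{w}{6r}
\]
(Theorem \ref{t:main1}). The correction can be unbounded, and a purely digital scheme attains it.
\item Let $b_s$ be the infimum of the bandwidth ratios that give full diversity. As $R\to\infty$, for arbitrary $L$, $M_t$ and $M_r$,
\[
b_s=Lw\big(\ln R+\ln\ln R+1+o(1)\big)-2L\ln\frac{m^m}{m!}
\]
(Theorem \ref{t:main2}). The threshold $L^2M_tM_r$ of \cite{GE} is optimal if and only if $R\le2$.
\item The informed transmitter bound is not attained at any $b$ strictly between $(n-m+1)/m$ and $b_s$.
\end{itemize}
The first two results are asymptotic in the size of the system. We do not determine $\Delta^*(b)$ exactly for a fixed system in the intermediate range.

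Logarithms are natural. The relations $\doteq$ and $\dot\le$ compare exponents of the SNR. We write $\{x\}$ for the fractional part of $x$, and $|\beta|$ for the sum of the entries of a nonnegative vector $\beta$.

\section{System Model}

The source $\mathbf S\in\mathbb C^K$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries. In block $l=1,\dots,L$ the receiver observes
\[
\mathbf Y_l=\sqrt\rho\,\mathbf H_l\mathbf X_l+\mathbf Z_l,\qquad \mathbf X_l\in\mathbb C^{M_t\times N/L},
\]
where $\rho$ is the SNR and $E\sum_l\|\mathbf X_l\|^2\le N$. All entries of $\mathbf H_l$ and $\mathbf Z_l$ are i.i.d.\ $\mathcal{CN}(0,1)$, and only the receiver knows $\mathbf H_l$. Let $D^*(\rho)$ be the infimum of the mean squared error per sample over all codes of all lengths with $N\le bK$. We define
\[
\Delta^*(b)=\limsup_{\rho\to\infty}\frac{-\log D^*(\rho)}{\log\rho}.
\]
Our lower bounds also hold with $\liminf$.

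Put $\kappa=b/L$, $d=Lmn$ and $w_i=m+n+1-2i$, so that $w_1=w$. Let $v(x)=w_i$ for $(i-1)L\le x<iL$, $i\le m$, and $v(x)=0$ for $x\ge R$. Write $v_j=v(j-1)$ and
\[
W(x)=\int_0^xv(y)\,dy,\qquad \Lambda(x)=\int_x^\infty\frac{v(y)}y\,dy .
\]
The function $W$ is concave, $W(R)=d$, and $d-W(x)$ is the diversity-multiplexing tradeoff at multiplexing gain $x/L$. In this notation the informed transmitter bound and the infinite-layer LS exponent of \cite{GE} are
\begin{equation}\label{e:known}
\Delta^{UB}=\sum_{j=1}^R\min\{\kappa,v_j\},\qquad \Delta^{LS}=d-W(r),\quad\text{where }\Lambda(r)=\kappa .
\end{equation}
We set $b_s=\inf\{b:\Delta^*(b)=d\}$. Direct summation gives
\begin{equation}\label{e:eta}
\eta:=\frac{\Lambda(1)}w=\ln R-\frac2w\ln\frac{m^m}{m!}=\ln R-O(1).
\end{equation}

A vector $\beta=(\beta_{l,i})\in[0,\infty)^R$ describes the strengths of the channel modes. Its \emph{level} is
\[
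\sigma(\beta)=\sum_{l=1}^L\sum_{i=1}^mw_i\beta_{l,(i)},
\]
where $\beta_{l,(i)}$ is the $i$th largest entry of block $l$. Let $\mu_{l,1}\ge\dots\ge\mu_{l,m}$ be the nonzero eigenvalues of $\mathbf H_l^\dagger\mathbf H_l$. Let $\hat\beta_{l,i}$ be $\log(\rho\mu_{l,i})/\log\rho$, clipped to $[0,1]$. The eigenvalue estimates of Zheng and Tse \cite{ZT} give, for $\beta\in[0,1]^R$ and $s\le d$,
\begin{equation}\label{e:ZT}
\Pr\{\rho\mu_{l,i}\le\rho^{\beta_{l,(i)}}\ \forall l,i\}\doteq\rho^{\sigma(\beta)-d},\qquad
\Pr\{\sigma(\hat\beta)<s\}\ \dot\le\ \rho^{s-d}.
\end{equation}
With $k(t)=\#\{j:\beta_j>t\}$, concavity of $W$ gives $\sigma(\beta)\le\int W(k(t))\,dt$. Bounding $W$ by its tangent at any $y(t)>0$, we obtain for $\beta\in[0,\tau]^R$
\begin{equation}\label{e:tangent}
\sigma(\beta)\le\int_0^\tau\big[W(y)-y\,v(y)\big]dt+\sum_j\int_0^{\beta_j}v(y)\,dt .
\end{equation}

\begin{defn}
Let $P=L$ if $m\ge2$, and $P=1$ if $m=1$. A sequence of systems, each with a parameter $r$, is \emph{admissible} if $P$ is bounded, $r\to\infty$ and $r\ln r=o(R)$.
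\end{defn}

For $0<a<1$ put $\lambda_a(t)=1+a(1-2t)$ and $\sigma_a(r)=\int_0^1W(r\lambda_a(t))\,dt$. For $x,y<R$ we have
\begin{equation}\label{e:vreg}
|v(x)-v(y)|\le2w(|x-y|+P)/R .
\end{equation}
Hence, if $P$ is bounded, $r=o(R)$, $a\to0$ and $ar\ge1$, then $v(r)\sim w$ and, uniformly in $t$,
\begin{equation}\label{e:expand}
\Lambda(r\lambda_a(t))=\Lambda(r)-v(r)\ln\lambda_a(t)+o(wa^2).
\end{equation}

\section{Distortion Exponent Upper Bounds}

Every code determines a function $F(s,\beta)$. It measures the information that a channel of strength $\beta$ carries about the input, once a noisy version of the source, indexed by $s$, has been revealed. Auxiliary variables of this kind are used in \cite{RFZ,TDS}.

\begin{lem}\label{l:F}
If $\Delta^*(b)\ge d-\sigma_0$ with $0\le\sigma_0\le d$, there is a Lipschitz function $F$ on $[\sigma_0,\infty)\times[0,1]^R$ with these properties.
\begin{itemize}
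\item[(a)] $F(s,0)=0$, and $F$ is nondecreasing and $\kappa$-Lipschitz in each $\beta_j$.
\item[(b)] The increments of $F$ in $\beta_j$ are nonincreasing in $s$ and in the other entries of $\beta$.
\item[(c)] $F$ is invariant under permutations of the blocks and under permutations within a block.
\item[(d)] $F(s,\beta)-F(s',\beta)=s'-s$ whenever $\sigma_0\le s\le s'\le\sigma(\beta)$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
See Appendix \ref{a:F}.
\end{IEEEproof}

By (a) and (b), $F$ is nonincreasing in $s$. The simplest use of the lemma takes $\beta\in\{0,1\}^R$ and applies Han's inequality \cite{Han} along a chain, as in the converse for multilevel diversity coding \cite{YZ}.

\begin{lem}\label{l:Han}
For $k=1,\dots,R$, we have $\Delta^*(b)\le k\kappa+\sum_{j>k}v_j(1-k/j)$.
\end{lem}
\begin{IEEEproof}
See Appendix \ref{a:Han}.
\end{IEEEproof}

This bound rounds the number of active modes up to an integer, which is too coarse for a second-order result. We therefore prove a version of Han's inequality in which the total strength $|\beta|$ varies continuously (Lemma \ref{l:cont}). It gives the following bound.

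\begin{thm}\label{t:conv1}
Along an admissible sequence with parameter $r_0$, if $\Delta^*(b)\ge d-W(r_0)$, then
\[
\kappa\ge\Lambda(r_0)-(1+o(1))\frac{w}{6r_0^2}.
\]
\end{thm}
\begin{IEEEproof}
See Appendix \ref{a:conv1}.
\end{IEEEproof}

At full diversity the constraints on $F$ are invariant under scaling. Testing them on heavy-tailed random vectors gives a bound for every system with $R\ge2$.

\begin{thm}\label{t:conv2}
Let $1\le p\le m$ be an integer with $Lp\ge2$, and let $q=\lfloor m/p\rfloor$. Put $Z=\sum_{i=1}^qw_{ip}/(i-1+V_i)$, with $V_i$ independent and uniform on $[0,1]$. Let $S$ be a sum of $Lp-1$ independent copies of $Z$. Then
\begin{equation}\label{e:conv2}
\frac{b_s}L\ge w+\frac1{Lp\,E[1/S]} .
\end{equation}
As $R\to\infty$, this implies $b_s\ge Lw(\eta+\ln\eta+1-o(1))$.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{a:conv2}.
\end{IEEEproof}

\section{Broadcast Strategy with Time Sharing}

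We divide each block into slots and superimpose the source layers in each slot, as in the Box scheme of \cite{BNC}. Each layer has a single codeword, which runs through all slots at different power levels. The allocation is described by a function $\Pi(s,t)$. The ratio $\Pi(s,t)/\kappa$ is the fraction of slots in which the layers up to $s$ occupy the power level $\rho^{-t}$.

\begin{lem}\label{l:ach}
Let $\Pi:[\sigma_0,d]\times[0,1]\to[0,\kappa]$ be nondecreasing in $s$ and nonincreasing in $t$. Put $Q(s,\beta)=\sum_j\int_0^{\beta_j}\Pi(s,t)\,dt$. If
\begin{equation}\label{e:ach}
Q(s',\beta)-Q(s,\beta)\ge s'-s\qquad\text{whenever }\sigma_0\le s\le s'\le\sigma(\beta),
\end{equation}
then $\Delta^*(L\kappa)\ge d-\sigma_0$.
\end{lem}
\begin{IEEEproof}
See Appendix \ref{a:ach}.
\end{IEEEproof}

LS corresponds to a function $\Pi$ that does not depend on $t$. To improve on it, we give the first few layers more of the high power levels, and compensate by giving all later layers slightly more of the low ones.

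\begin{thm}\label{t:ach1}
Along an admissible sequence with parameter $r_0$, the exponent $d-W(r_0)$ is achievable with
\[
\kappa=\Lambda(r_0)-(1+o(1))\frac w{6r_0^2}.
\]
\end{thm}
\begin{IEEEproof}
See Appendix \ref{a:ach1}.
\end{IEEEproof}

For full diversity we let $\Pi$ depend only on $t/s$. When all $v_j$ are equal, the resulting design problem also arises in bounds for sums of dependent risks \cite{EP} and in the merging of $p$-values by their harmonic mean \cite{VW}. The allocation that gives our first bound below adapts the ramp function of \cite{EP} to unequal weights.

\begin{thm}\label{t:ach2}
Let $R\ge2$, and let $x>1$ solve $x-\ln x=1+\eta$. Then $b_s\le Lwx$. If $R\ge3$, then also $b_s<L^2M_tM_r$.
\end{thm}
\begin{IEEEproof}
See Appendix \ref{a:ach2}.
\end{IEEEproof}

\section{Optimal Distortion Exponent}

\begin{thm}\label{t:main1}
Consider a sequence of systems and bandwidth ratios that is admissible with the parameter $r$ defined by $\Lambda(r)=b/L$. Then
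\[
\Delta^*(b)=\Delta^{LS}(b)+(1+o(1))\frac{M_t+M_r-1}{6r}.
\]
\end{thm}
\begin{IEEEproof}
Fix $\epsilon\in(0,1)$ and let $r_\pm=r-(1\pm\epsilon)/(6r)$. Since $v\sim w$ near $r$,
\[
\Lambda(r_\pm)=\kappa+(1\pm\epsilon+o(1))\frac w{6r^2},\qquad W(r)-W(r_\pm)=(1\pm\epsilon+o(1))\frac w{6r}.
\]
Eventually $d-W(r_-)$ is achievable by Theorem \ref{t:ach1}, and $d-W(r_+)$ is not, by Theorem \ref{t:conv1}. Now use (\ref{e:known}) and let $\epsilon\to0$.
\end{IEEEproof}

\begin{thm}\label{t:main2}
The following hold for all $L$, $M_t$ and $M_r$.
\begin{itemize}
\item[(i)] $\Delta^*(b)=\Delta^{UB}(b)$ for $b\le(n-m+1)/m$ and for $b>b_s$. For $(n-m+1)/m<b<b_s$ we have $\Delta^*(b)<\Delta^{UB}(b)$.
\item[(ii)] $b_s=L^2M_tM_r$ if $R\le2$, and $b_s<L^2M_tM_r$ if $R\ge3$.
\item[(iii)] As $R\to\infty$, uniformly over the systems,
\[
b_s=Lw\big(\ln R+\ln\ln R+1+o(1)\big)-2L\ln\frac{m^m}{m!}.
\]
\end{itemize}
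\end{thm}
\begin{IEEEproof}
(i) The low range is $\kappa\le v_R/R$, and its achievability is due to \cite{BNC}. It also follows from Lemma \ref{l:ach} with $\sigma_0=d-R\kappa$ and $\Pi(s,t)=\kappa\,1\{R\kappa t<s-\sigma_0\}$. Indeed, $\sigma(\beta)\ge s$ forces every $\beta_j\ge1-(d-s)/v_R\ge(s-\sigma_0)/(R\kappa)$. The range $b>b_s$ follows from monotonicity in $b$.

Now let $\kappa>v_R/R$ and $b<b_s$. If $\Delta^{UB}=d$, the inequality is strict by the definition of $b_s$. Otherwise $R\ge2$ and $\Delta^{UB}=k\kappa+\sum_{j>k}v_j$ for some $k\ge1$. If $k<R$, Lemma \ref{l:Han} gives a strictly smaller bound. If $k=R$, the lemma with $R-1$ gives $\Delta^*\le(R-1)\kappa+v_R/R<R\kappa$.

(ii) By \cite{GE}, $b_s\le Ld$, with equality for $R=1$. For $R=2$, take $p=m$ in (\ref{e:conv2}). Then $S=v_2/V_1$, so $b_s/L\ge v_1+v_2=d$. The case $R\ge3$ is in Theorem \ref{t:ach2}.

(iii) In Theorem \ref{t:ach2}, $x=\eta+\ln\eta+1+o(1)$, which matches Theorem \ref{t:conv2}. Substitute (\ref{e:eta}).
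\end{IEEEproof}

\section{Discussion of the Results}

The two theorems describe adjacent parts of the curve $\Delta^*(b)$. For $x\le R$ we have $\Lambda(x)=w\ln(R/x)-O(w)$. Thus $b=\alpha b_s$, with $0<\alpha<1$ fixed, corresponds to $r=R^{1-\alpha+o(1)}$. When $P$ is bounded, Theorem \ref{t:main1} therefore applies at every fixed fraction of the saturation bandwidth.

For a single-block $m\times m$ channel at $b=\alpha b_s$, the optimal exponent exceeds $\Delta^{LS}$ by $(1+o(1))m/(3r)=m^{\alpha+o(1)}$. The informed transmitter bound already equals $m^2$ there, and it exceeds the optimum by about $2mr$. Since the converse allows arbitrary encoders, no hybrid or analog scheme can improve the second-order term.

The gain in saturation bandwidth is visible at moderate sizes. For $L=1$, Theorem \ref{t:ach2} gives full diversity on a $16\times16$ channel at $b=136$, where BS needs $256$. On a $64\times64$ channel the figures are $761$ and $4096$.

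\section{Conclusion}

We found the second-order term of the optimal distortion exponent of large MIMO block fading systems, and the bandwidth ratio at which the exponent saturates. In both cases Gaussian superposition coding with time sharing is optimal to the stated order. Theorem \ref{t:main1} does not cover bounded $r$, values of $r$ of order $R/\ln R$ or more, or $L\to\infty$ with $m\ge2$. These regimes, and the exact exponent of a general fixed system, are not settled here.

\appendices

\section{Proof of Lemma \ref{l:F}}\label{a:F}

Choose a sequence $\rho\to\infty$ and codes with distortion $D\le\rho^{\sigma_0-d+o(1)}$. Write $\mathbf H_l^\dagger\mathbf H_l=\mathbf V_l^\dagger\,\mathrm{diag}(\mu_{l,i})\mathbf V_l$. Here $\mathbf V_l$ is uniform over the $m\times M_t$ matrices with orthonormal rows and is independent of the eigenvalues. For $j=(l,i)$, let $\tilde{\mathbf X}_j$ be row $i$ of $\mathbf V_l\mathbf X_l$. The receiver in effect sees $\mathbf V=(\mathbf V_l)$, the eigenvalues, and each $\tilde{\mathbf X}_j$ in white noise of variance $1/(\rho\mu_j)$.

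Take independent standard complex Brownian motions $\mathbf B_j$ and $\mathbf B$ of the appropriate dimensions, and put
\[
\mathbf Y_j(t)=\tilde{\mathbf X}_j+\mathbf B_j(\rho^{-t}),\qquad \mathbf U_s=\mathbf S+\mathbf B(\rho^{\sigma_0-s}),\qquad \mathbf Y(\beta)=(\mathbf Y_j(\beta_j))_j .
\]
Define $F_\rho(s,\beta)=I(\mathbf X;\mathbf Y(\beta)\mid\mathbf U_s,\mathbf V)/(K\log\rho)$. The power constraint gives $F_\rho(s,0)=O(1/\log\rho)$.

Raising $\beta_j$ from $t$ to $t'$ increases the mutual information by
\[
h\big(\mathbf Y_j(t')\mid\mathbf Y_j(t),\mathbf Y_{-j},\mathbf U_s,\mathbf V\big)-h\big(\mathbf Y_j(t')\mid\mathbf Y_j(t),\mathbf X,\mathbf V\big)\ge0 ,
\]
where $\mathbf Y_{-j}$ denotes the other components of $\mathbf Y(\beta)$. Increasing $s$ or another entry of $\beta$ amounts to further conditioning in the first term, which proves (b) for $F_\rho$. The increment is at most
\[
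I(\mathbf X;\mathbf Y_j(t')|\mathbf V)-I(\mathbf X;\mathbf Y_j(t)|\mathbf V)\le(N/L)(t'-t)\log\rho ,
\]
because $h(\mathbf Y_j(t')|\mathbf V)\le h(\mathbf Y_j(t)|\mathbf V)$. So $F_\rho$ is $\kappa$-Lipschitz in $\beta_j$. For $s<s'$,
\begin{equation}\label{e:ds}
0\le F_\rho(s,\beta)-F_\rho(s',\beta)=\frac{I(\mathbf U_{s'};\mathbf Y(\beta)\mid\mathbf U_s,\mathbf V)}{K\log\rho}\le\frac{I(\mathbf U_{s'};\mathbf S\mid\mathbf U_s)}{K\log\rho}\le s'-s .
\end{equation}
By the law of $\mathbf V_l$, $F_\rho$ is invariant under permutations within a block.

Let $D_\beta$ be the minimum mean squared error per sample given $(\mathbf V,\mathbf Y(\beta))$. It is also invariant under these permutations, so we may take $\beta$ sorted within blocks. On the first event in (\ref{e:ZT}), which is independent of $\mathbf V$, the true output is a degraded version of $(\mathbf V,\mathbf Y(\beta))$. Hence $D\ge\rho^{\sigma(\beta)-d-o(1)}D_\beta$, that is, $D_\beta\le\rho^{\sigma_0-\sigma(\beta)+o(1)}$. For $s\le\sigma(\beta)$, the Gaussian maximum entropy bound gives
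\[
\frac1KI(\mathbf U_s;\mathbf Y(\beta)\mid\mathbf V)\ge\log\frac{1+\rho^{\sigma_0-s}}{D_\beta+\rho^{\sigma_0-s}}\ge(s-\sigma_0-o(1))\log\rho .
\]
Since $I(\mathbf U_{\sigma_0};\mathbf Y(\beta)|\mathbf V)\le K\log2$, we get $F_\rho(\sigma_0,\beta)-F_\rho(s,\beta)\ge s-\sigma_0-o(1)$.

By the Arzel\`a--Ascoli theorem, a subsequence of $F_\rho$ converges locally uniformly. The limit satisfies (a) and (b), and it satisfies (d) by the last inequality and (\ref{e:ds}). Averaging over permutations of the blocks gives (c).

\section{Proof of Lemma \ref{l:Han}}\label{a:Han}

Take $\sigma_0=d-\Delta^*(b)$. Order the coordinates by visiting the blocks cyclically, and let $\beta^k$ be the indicator of the first $k$ of them. Then $\sigma(\beta^k)=W(k)$. Deleting the first coordinate from $\beta^{k+1}$ and $\beta^k$ leaves rearrangements of $\beta^k$ and $\beta^{k-1}$ of the kind allowed in (c). By (b), $F(s,\beta^k)$ is therefore concave in $k$, and $F(s,\beta^k)/k$ is nonincreasing.

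Put $s_j=\max\{W(j),\sigma_0\}$. Start from $F(s_0,\beta^1)\le\kappa$, and alternately apply (d) and increase $k$. This gives $\sum_j(s_j-s_{j-1})/j\le\kappa$. Since $s_j-s_{j-1}\le v_j$,
\[
\Delta^*=\sum_j(s_j-s_{j-1})\le k\kappa+\sum_{j>k}v_j(1-k/j).
\]

\section{Proof of Theorem \ref{t:conv1}}\label{a:conv1}

\subsection{Diagrams}
Divide the coordinates into $P$ \emph{groups}: the blocks if $m\ge2$, and a single group if $m=1$. By (c), $F$ is invariant under permutations within groups and of the groups.

A \emph{diagram} $B$ is a finite multiset of \emph{rows}, each having a group and a length in $[0,1]$. Let $k_l(t)$ count its rows in group $l$ that are longer than $t$. We order diagrams by comparing these functions, and write $+$ for multiset union. Let $\beta(B)$ list the $R/P$ longest rows of each group, padded with zeros. Then
\begin{equation}\label{e:level}
\sigma(\beta(B))=\frac1P\sum_l\int_0^1W(Pk_l(t))\,dt .
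\end{equation}

Fix $s$ and put $f(B)=F(s,\beta(B))$. Add to $B$ a row of length $t$ in group $l$. We call the upper right derivative of $f$ with respect to $t$ the \emph{marginal} of this row in the \emph{context} $B$. It is zero if $t$ is below the $(R/P)$th longest row of that group in $B$, and otherwise it is a partial derivative of $F$. By (a) and (b), marginals are nonnegative and are nonincreasing in the context.

Let $[x]_l$ consist of $\lfloor x\rfloor$ rows of length one, followed by a \emph{partial row} of length $\{x\}$. The rows are dealt cyclically to the groups, starting with group $l$. With or without its partial row, $[x]_l$ has within $1$ of $x/P$ rows longer than $t$ in every group, for all $t\in[0,1)$. For $j\ge2$ and $r\ge(j-1)P$, define
\[
B_j(r)=[x_1]_{l_1}+\dots+[x_j]_{l_j},\qquad x_j=r-x_1-\dots-x_{j-1},
\]
where $x_1,\dots,x_{j-1}$ are uniform on $[0,P]$, the $l_i$ are uniform, and all are independent. The total length of $B_j(r)$ is $r$. Each $\{x_i\}$ is uniform, so
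\begin{equation}\label{e:mean}
E\sum_lk_l(t)=r+j(\tfrac12-t).
\end{equation}
Finally, let $c=2r/r_0$ and $J=\lfloor c\rfloor$. Let $B(r)$ be $B_{J+1}(r)$ with probability $c-J$, and $B_J(r)$ otherwise.

\begin{lem}\label{l:cont}
If $r_0\ge10P$, then $Ef(B(r))/r$ is nonincreasing for $r\ge r_0$.
\end{lem}
\begin{IEEEproof}
Let $\phi_j(r)=Ef(B_j(r))$. Its derivative is the mean marginal of the $j$th partial row. The pairs $(x_i\bmod P,\,l_i)$ are exchangeable, and together with $r$ they determine the diagram and its partial rows. So $\phi_j'(r)$ is also the mean marginal of the first partial row. That row does not depend on $r$, while its context grows with $r$. Hence $\phi_j$ is concave.

Fix a point $r$ at which the derivatives exist and $c$ is not an integer. Put $q=\lfloor r/P\rfloor-J-1$ and $r'=(q-J-1)P$. Since $c\ge2$ and $r\ge5cP$, we have $r'\ge(c+1)P$. Let $g(t)$ be the marginal of a row of length $t$ in the context that has $q$ rows of length one in each group. Define
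\[
G=\int_0^1g(t)\,dt,\qquad T=\int_0^1(\tfrac12-t)g(t)\,dt,\qquad\delta_j=G-\phi_j' .
\]
Let $\phi=Ef(B(r))$, and let $\bar\delta$ be the mean of $\delta_j(r)$ under the mixture that defines $B(r)$.

For $j\in\{J,J+1\}$, the diagram $B_j(r')$ has at most $q$ rows in each group. Building it row by row and using (\ref{e:mean}) gives $\phi_j(r')\ge r'G+jT$. By concavity, $\phi_j(r)\ge\phi_j(r')+(r-r')\phi_j'(r)$. Therefore
\begin{equation}\label{e:lower}
\phi\ge rG+cT-(r-r')\bar\delta .
\end{equation}

Next, write $B_{J+1}(r)=[x]_l+B_J(r-x)$ with $x$ uniform on $[0,P]$. For $0\le y\le P$, the diagram $B_J(r-y)$ has at least $q$ rows of length one in each group. Thus $\delta_J(r-y)\ge0$, and adding $[x]_l$ increases $f$ on average by at most $PG/2+T$. It follows that
\[
\phi_{J+1}(r)-\phi_J(r)\le T+E\int_0^x\delta_J(r-y)\,dy\le T+\int_0^P\delta_J(r-y)\,dy .
\]
The last integral is at most $P\delta_J(r)$ by concavity. It is also at most $P\delta_{J+1}(r)$, because adding $[x]_l$ to the context gives $\phi_{J+1}'(r)\le E\phi_J'(r-x)$. So it is at most $P\bar\delta$, and $\bar\delta\ge0$. Since $r\,dc/dr=c$,
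\[
r\phi'=r(G-\bar\delta)+c(\phi_{J+1}-\phi_J)\le rG+cT-(r-cP)\bar\delta .
\]
As $r'\ge cP$, (\ref{e:lower}) yields $r\phi'\le\phi$ almost everywhere. The function $\phi$ is locally Lipschitz, so the lemma follows.
\end{IEEEproof}

\subsection{The Level of $B(r)$}
Given $B(r)$, regard $Y=Pk_l(t)$ as a function of a uniform pair $(l,t)$. Its mean is $r$. Suppose that the integral of $Y-r$ over every set of measure $u$ is at most $ar\,u(1-u)$. Then $Y$ is majorized by $r\lambda_a(t)$. By (\ref{e:level}) and the concavity of $W$, the level of $B(r)$ is then at least $\sigma_a(r)$.

We always have $|Y-r|\le Pj\le3Pc/2$. The integral is then at most $(3Pc/2)\min\{u,1-u\}$, so the condition holds with $a_1=6P/r_0$.

Now fix $\epsilon\in(0,1)$, and suppose that
\begin{equation}\label{e:good}
|Y-r-c(\tfrac12-t)|\le\epsilon c\qquad\text{for all }l,t .
\end{equation}
The integral is then at most $\frac c2u(1-u)+\epsilon c\min\{u,1-u\}$, so the condition holds with $a_2=(1+4\epsilon)/r_0$. For fixed $l$ and $t$, the variable $Y-r$ is a sum of $j$ terms in $[-P,P]$, one for each $[x_i]_{l_i}$. The first $j-1$ terms are independent with mean $\frac12-t$. Apply Hoeffding's inequality on a grid of spacing $\epsilon/2$, and use the monotonicity of $k_l$. This shows that (\ref{e:good}) fails with probability at most $Ce^{-r/(Cr_0)}$, where $C$ depends only on $P$ and $\epsilon$.

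\subsection{Summing over the Levels}
Take $F$ with $\sigma_0=W(r_0)$, and put $\psi(s,r)=EF(s,\beta(B(r)))/r$. Then $\psi\ge0$ and $\psi(\sigma_0,r_0)\le\kappa$. For $r_0\le r<\tilde r$ and $\sigma_0\le s<\tilde s$, Lemma \ref{l:cont} and (d) give
\[
\psi(s,r)\ge\psi(s,\tilde r)\ge\psi(\tilde s,\tilde r)+\frac{\tilde s-s}{\tilde r}\Pr\{\sigma(\beta(B(\tilde r)))\ge\tilde s\}.
\]
By admissibility we can choose $r_2=o(R)$ with $r_2/(r_0\ln r_0)\to\infty$. Sum the last inequality over a fine partition of $[r_0,\infty)$. Use the levels $s=\max\{\sigma_0,\sigma_{a_1}(r)\}$ for $r<r_2$ and $s=\max\{\sigma_0,\sigma_{a_2}(r)\}$ for $r\ge r_2$, and discard the upward jump at $r_2$. With
\[
I(a,r)=\int_r^\infty\frac{\sigma_a'(y)}y\,dy=\int_0^1\lambda_a(t)\Lambda(r\lambda_a(t))\,dt ,
\]
and since $\sigma_a'\le w$, we obtain
\[
\kappa\ge I(a_1,r_0)-I(a_1,r_2)+I(a_2,r_2)-\frac{W(r_0)-\sigma_{a_1}(r_0)}{r_0}-Cw\int_{r_2}^\infty e^{-r/(Cr_0)}\frac{dr}r .
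\]
By (\ref{e:vreg}), the fourth term is $O(w/(Rr_0))$. Both it and the fifth term are $o(w/r_0^2)$.

We have $\int_0^1\lambda_a\ln\lambda_a\,dt=a^2/6+O(a^4)$. So (\ref{e:expand}) gives $I(a,r)=\Lambda(r)-(1+o(1))wa^2/6$ for each of the first three terms. The contributions of $a_1$ cancel up to $o(w/r_0^2)$, which leaves
\[
\kappa\ge\Lambda(r_0)-\big((1+4\epsilon)^2+o(1)\big)\frac w{6r_0^2}.
\]
Since $\epsilon$ is arbitrary, the theorem follows.

\section{Proof of Theorem \ref{t:conv2}}\label{a:conv2}

\subsection{Reduction to a Homogeneous Function}
Let $\Delta^*(b)=d$, and take $F$ with $\sigma_0=0$. Extend it to all $\beta\ge0$ by clipping the entries at $1$. The functions
\[
F_T(s,\beta)=\frac1{\ln T}\int_1^TF(s/u,\beta/u)\,du
\]
are uniformly Lipschitz, and the integrand is at most $\kappa|\beta|/u$. Any subsequential limit as $T\to\infty$ is therefore homogeneous of degree one and satisfies (a)--(d) for all $\beta\ge0$. We denote it again by $F$.

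Homogeneity and (b) show that, for $u>1$, the slope of $F$ in $\beta_j$ over $[ut,ut']$ is at least its slope over $[t,t']$. Hence $F$ is convex in each $\beta_j$. Its right derivative $g_j(s,\beta)\in[0,\kappa]$ is homogeneous of degree zero, nondecreasing in $\beta_j$, and nonincreasing in all other arguments. By (d), $g_j(s,\beta)=g_j(0,\beta)$ if $s\le\sigma(\beta)$. Applying (b) to $F(0,(1+\epsilon)\beta)-F(0,\beta)=\epsilon F(0,\beta)$ and letting $\epsilon\to0$ gives
\begin{equation}\label{e:euler}
F(0,\beta)\le\sum_j\beta_jg_j(0,\beta).
\end{equation}

\subsection{Proof of (\ref{e:conv2})}
In each block choose $p$ disjoint \emph{ladders} of $q$ coordinates. For ladder $J$ let $\xi_{J,i}=1/(i-1+V_{J,i})$, with independent uniform $V_{J,i}$. Set the remaining entries of $\xi$ to zero. Put $S_J=\sum_{J'\ne J}\sum_iw_{ip}\xi_{J',i}$, which is distributed as $S$.

For $x>0$ let $i(x)=\min\{\lceil1/x\rceil,q\}$. Let $\xi^{J,x}$ be $\xi$ with the entry $(J,i(x))$ replaced by $x$. The level is the maximum over all assignments of the weights $w_i$ within each block. Giving the weight $w$ to $x$, and weights at least $w_{ip}$ to the $i$th entries of the other ladders, shows that
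\begin{equation}\label{e:rearr}
\sigma(\xi^{J,x})\ge S_J+wx .
\end{equation}
Define $h_J(x)=g_{(J,i(x))}(0,\xi^{J,x})$ and $\tau_J(x)=x/(S_J+wx)$. The function $h_J$ is right-continuous, and it is nondecreasing on each interval where $i(x)$ is constant. It is also nondecreasing across $x=1/i$. To see this, exchange entries $i$ and $i+1$ of the ladder and use $\xi_{J,i}\ge\xi_{J,i+1}$.

Let $\Sigma=\sigma(\xi)$. Compute $F(\Sigma,\xi)$ by raising the entries from zero one at a time, in increasing order of $i$ within each ladder. Suppose that entry $(J,i)$ has reached $t<\xi_{J,i}$, and define $x=x(t)$ by $t=\Sigma\tau_J(x)$. By (\ref{e:rearr}), $\Sigma\ge S_J+w\xi_{J,i}$. So $x<\xi_{J,i}$, $i(x)\ge i$, and $u=t/x\ge1$.

The vector $u\xi^{J,x}$ has level at least $\Sigma$, and its entry $(J,i(x))$ equals $t$. It dominates the current vector once entries $i$ and $i(x)$ of the ladder are exchanged in the latter. The current derivative is therefore at least
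\[
g_{(J,i(x))}(\Sigma,u\xi^{J,x})=h_J(x).
\]
By (d) and (\ref{e:euler}),
\[
\Sigma=F(0,\xi)-F(\Sigma,\xi)\le\sum_{J,i}\int_0^{\xi_{J,i}}\big[h_J(\xi_{J,i})-h_J(x(t))\big]dt\le\Sigma\sum_J\int N_J(x)\tau_J(x)\,dh_J(x),
\]
where $N_J(x)=\#\{i:\xi_{J,i}\ge x\}$.

On $(1/i,1/(i-1))$, neither $dh_J$ nor $\tau_J$ depends on $\xi_{J,i}$, and the mean of $N_J(x)$ over $\xi_{J,i}$ is $1/x$. At the points $x=1/i$, and for $x<1/q$, we have $N_J(x)\le1/x$. Dividing by $\Sigma$ and taking expectations gives
\begin{equation}\label{e:many}
1\le\sum_JE\int\frac{dh_J(x)}{S_J+wx}.
\end{equation}

Next consider the vector whose only nonzero entry, in ladder $J$, equals $1/w$. Its level is $1$. When that entry has the value $t=\tau_J(x)$, comparison with $\xi^{J,x}/(S_J+wx)$ shows in the same way that the derivative of $F(1,\cdot)$ is at least $h_J(x)$. Hence, by (a) and (d),
\[
1\le\frac\kappa w-\int_0^\infty h_J\,d\tau_J=\frac{\kappa-h_J(\infty)}w+\int\tau_J\,dh_J .
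\]
As $\int dh_J\le h_J(\infty)$, this implies $\int(1-w\tau_J)\,dh_J\le\kappa-w$. Since $1-w\tau_J=S_J/(S_J+wx)$, substitution in (\ref{e:many}) gives $1\le Lp(\kappa-w)E[1/S]$. This proves (\ref{e:conv2}).

\subsection{Asymptotics}
Take $p=1$ if $L\ge\ln^2R$, and $p=\lceil\ln^2R\rceil$ otherwise. In the second case $m>R/\ln^2R$. Put $\nu=Lp-1$ and $\omega=w_p/w$. In both cases $\nu\ge\ln^2R-1$ and $1-\omega=o(1/\ln R)$.

Write $Z/w=\omega/V_1+Z'$, and let
\[
\zeta=EZ'=\sum_{i=2}^q\frac{w_{ip}}w\ln\frac i{i-1}.
\]
The number $\ln(Lp)+\zeta$ is the integral over $[1,Lpq]$, against $dx/x$, of a step function within $2(p-1)/w$ of $v(x)/w$. Also $pq/m\to1$. Hence $\ln\nu+\zeta=\eta+o(1)$. With $A=\eta+\ln\eta$, it follows that $\ln(\nu A)+\zeta=A+o(1)$.

Let $\gamma$ be Euler's constant. The expansion of the exponential integral gives
\[
Ee^{-y/V_1}=1-y\big(\ln(1/y)+1-\gamma\big)+O(y^2).
\]
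The summands of $Z'$ have ranges at most $1/(i(i-1))$, so Hoeffding's lemma gives $Ee^{-yZ'}\le e^{-y\zeta+y^2/8}$. Put $y=x/(\nu A)$. Uniformly for $0<x\le\sqrt A$,
\[
\ln Ee^{-yS/w}\le-x+\frac xA\big(\ln x-1+\gamma+o(1)(1+|\ln x|)\big).
\]
Since $\int_0^\infty xe^{-x}(\ln x-1+\gamma)\,dx=0$, the integral of $Ee^{-yS/w}$ over $x\le\sqrt A$ is at most $1+o(1/A)$. For $x>\sqrt A$, the bound $S/w\ge\nu/2$ shows that the integrand is at most its value at $\sqrt A$ times $e^{-(x-\sqrt A)/(2A)}$. This range contributes $o(1/A)$. Therefore
\[
E[w/S]=\int_0^\infty Ee^{-yS/w}\,dy\le\frac{1+o(1/A)}{\nu A}.
\]
As $A=o(\nu)$, (\ref{e:conv2}) gives $b_s\ge Lw(1+A-o(1))$.

\section{Proof of Lemma \ref{l:ach}}\label{a:ach}

Fix $\epsilon>0$, and divide $[\sigma_0,d]$ into equal steps $s_i=\sigma_0+i\delta$. Split each block into $T$ equal slots. For slot $\tau$ let $\gamma_\tau(s)=\sup\{t:\Pi(s,t)\ge\kappa\tau/T\}$, or $0$ if the set is empty. Then $(\kappa/T)\sum_\tau\min\{\beta_j,\gamma_\tau(s)\}$ is within $\kappa/T$ of $\int_0^{\beta_j}\Pi(s,t)\,dt$.

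Compress the source by successive refinement \cite{EC} into layers of $(1-\epsilon)\delta\log\rho$ nats per sample. Layer $i$ uses an isotropic Gaussian codebook over all slots and blocks. Its power in slot $\tau$ is $\rho^{-\gamma_\tau(s_{i-1})}-\rho^{-\gamma_\tau(s_i)}$, and the layers are added. The receiver decodes them in order and treats later layers as noise. As $N/K\to b$, the mutual information of layer $i$ per source sample is at least
\[
\frac\kappa T\sum_\tau\sum_j\log\frac{1+\rho^{1-\gamma_\tau(s_{i-1})}\mu_j/M_t}{1+\rho^{1-\gamma_\tau(s_i)}\mu_j/M_t}
\ge\Big[Q(s_i,\hat\beta)-Q(s_{i-1},\hat\beta)-\frac{2R\kappa}T\Big]\log\rho-O(1),
\]
uniformly in the channel.

For large $T$ and $\rho$, (\ref{e:ach}) shows that layers $1,\dots,i$ are decoded whenever $\sigma(\hat\beta)\ge s_i$, with vanishing error probability as $K\to\infty$. Hence
\[
D^*(\rho)\le\rho^{-(1-\epsilon)(d-\sigma_0)}+\sum_i\Pr\{\sigma(\hat\beta)<s_i\}\,\rho^{-(1-\epsilon)(s_{i-1}-\sigma_0)} .
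\]
By (\ref{e:ZT}), the exponent is at least $(1-\epsilon)(d-\sigma_0)-\delta$. Let $\epsilon$ and $\delta$ tend to zero.

\section{Proof of Theorem \ref{t:ach1}}\label{a:ach1}

Put $\sigma_0=W(r_0)$, $k_0=\lceil r_0\rceil$, $r_1=k_0+3$ and $a=1/r_1$. Let $A(t)=\Lambda(r_1\lambda_a(t))$. This function is increasing, and $A'(t)=(2+o(1))w/r_0$ uniformly. We define $\Pi$ in two parts.

\emph{First layers.} For $r\in[r_0,r_1]$ write $r=k+f$ with $k=\lfloor r\rfloor$. Start from $\Pi(\sigma_0,\cdot)=0$ and set
\[
\frac{\partial}{\partial r}\Pi(W(r),t)=v(r)\Big[\frac{1-\pi(r)}r+\frac{\pi(r)}{(k+1)f}1\{t<f\}\Big].
\]
Here $\pi(r)=0$ for $r<k_0$, and $\pi(r)=(k+1)fA'(f)/(3v(r))$ otherwise. We have $\pi\le\frac23+o(1)$, so $\Pi$ has the required monotonicity.

If $\sigma(\beta)\ge W(r)$, then $|\beta|\ge r$, because $\sigma(\beta)\le W(|\beta|)$. We claim that $\sum_j\min\{\beta_j,f\}\ge(k+1)f$. This is clear if at least $k+1$ entries are at least $f$. If only $h\le k$ entries are, the others sum to at least $k+f-h$, and $hf+k+f-h\ge(k+1)f$. Thus $\partial_rQ\ge v(r)=W'(r)$, which gives (\ref{e:ach}) on this part.

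Integration gives $\Pi(W(r_1),t)=\kappa-A(t)$, where we define
\[
\kappa=\Lambda(r_0)-\Lambda(r_1)+A(1)-\frac13\sum_{k=k_0}^{k_0+2}\int_0^1\frac{(k+1)f}{k+f}A'(f)\,df .
\]

\emph{Later layers.} For $W(r_1)<s\le d$, let $r$ be the least solution of $\sigma_a(r)=s$. By Jensen's inequality, $r>r_1$. Set $\Pi(s,t)=\kappa-\Lambda(r\lambda_a(t))$. This is at least $\kappa-A(t)$ and at most $\kappa$. It is nondecreasing in $s$ and nonincreasing in $t$. If $\sigma(\beta)\ge\sigma_a(r)$, then (\ref{e:tangent}) with $y=r\lambda_a$ gives
\[
\partial_rQ=\frac1r\sum_j\int_0^{\beta_j}v(r\lambda_a)\,dt\ge\int_0^1\lambda_av(r\lambda_a)\,dt=\sigma_a'(r).
\]
So (\ref{e:ach}) holds throughout, and Lemma \ref{l:ach} applies.

It remains to evaluate $\kappa$. Use $(k+1)f/(k+f)=f+f(1-f)/(k+f)$ and $A(1)-\int_0^1fA'(f)\,df=\int_0^1A$ to get
\[
\kappa=\Lambda(r_0)+\Big[\int_0^1A-\Lambda(r_1)\Big]-\frac13\sum_k\int_0^1\frac{f(1-f)}{k+f}A'(f)\,df .
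\]
Since $-\int_0^1\ln\lambda_a\,dt=a^2/6+O(a^4)$, (\ref{e:expand}) shows that the bracket is $(1+o(1))w/(6r_0^2)$. The subtracted term is $(1+o(1))w/(3r_0^2)$. This completes the proof.

\section{Proof of Theorem \ref{t:ach2}}\label{a:ach2}

Let $M$ be a measure on $(0,\infty)$, and write $M(y)$ for the mass of $(0,y]$. Suppose that
\begin{equation}\label{e:M}
\sum_jM(y_j)\ge1\qquad\text{whenever }\sigma(y)>1 .
\end{equation}
Take $\sigma_0=0$ and $\Pi(s,t)=\int1\{su>t\}\,dM(u)/u$. Then $Q(s,\beta)=\sum_j\int\min\{\beta_j,su\}\,dM(u)/u$, whose derivative in $s$ is $\sum_jM(\beta_j/s)$ almost everywhere. By Lemma \ref{l:ach}, $b_s\le L\int dM(u)/u$.

For the first claim take
\[
dM(u)=\frac x{x-1}\,v\Big(\frac1{wxu}\Big)du,\qquad0<u\le\frac1w .
\]
The interval $[1/(wx),1/w]$ has mass one, so (\ref{e:M}) holds if some $y_j\ge1/w$. Otherwise apply (\ref{e:tangent}) with $\tau=1/w$ and tangent point $1/(wxt)$. Since $(W(z)/z)'=(zv(z)-W(z))/z^2$, the first integral in (\ref{e:tangent}) equals $1/x$. Thus
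\[
1<\sigma(y)\le\frac1x+\frac{x-1}x\sum_jM(y_j),
\]
which proves (\ref{e:M}). The cost is
\[
\int\frac{dM(u)}u=\frac x{x-1}\Lambda(1/x)=\frac x{x-1}\,w(\eta+\ln x)=wx .
\]

For the second claim, note that every system with $R\ge3$ has $v_2\ge\frac35v_1$ and $v_3\ge\frac15v_1$. Let $(\theta_0,\dots,\theta_4)=(-40,-5,4,11,32)$. For small $\epsilon>0$, let $M$ put mass $\frac15$ at each point $u_i=(1+\epsilon\theta_i)/d$.

Suppose that $\sum_jM(y_j)<1$, and sort $y$ in decreasing order. The integers $n_j=5M(y_j)$ sum to at most $4$, and $y_j<u_{n_j}$. Therefore
\[
\sigma(y)\le\sum_jv_jy_j<1+\frac\epsilon d\sum_jv_j\theta_{n_j}.
\]
Since $\theta_i$ increases with $i$, it suffices to bound the last sum when the $n_j$ form a partition of $4$. It is negative for $(1,1,1,1)$. For $(4)$, $(3,1)$, $(2,2)$ and $(2,1,1)$ it is at most, respectively,
\[
32v_1-40(v_2+v_3),\quad 11v_1-5v_2-40v_3,\quad 4(v_1+v_2)-40v_3,\quad 4v_1-5(v_2+v_3).
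\]
None of these is positive, so $\sigma(y)<1$ and (\ref{e:M}) holds. Finally, $\sum_i\theta_i=2$ gives
\[
\int\frac{dM(u)}u=d\Big(1-\frac{2\epsilon}5+O(\epsilon^2)\Big)<d .
\]
Hence $b_s<Ld=L^2M_tM_r$.

\end{document}
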